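\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\la}{\lambda}
\newcommand{\e}{\epsilon}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Br}{Br}
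\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Pol}{Pol}

\title[Non-admissible and modular folding]{Non-admissible and modular folding of KLR algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the categorification of quantum groups by folded KLR algebras to diagram automorphisms whose orbits contain edges, and to fields whose characteristic divides the order of the automorphism. We also show that the structure constants of the folded basis can generate the full ring of cyclotomic integers, which answers a question of McNamara in the negative.
\end{abstract}

\maketitle

\section{Introduction}

A diagram automorphism $a$ of a Cartan datum acts on the KLR algebras of \cite{KL1,KL2,R}, and one can form Grothendieck groups of equivariant modules as Lusztig did for perverse sheaves \cite{L}. McNamara \cite[Theorems 6.1 and 6.2]{Mc} proved that these groups categorify the quantum group of the folded Cartan datum. He makes two assumptions: $a$ is \emph{admissible}, meaning that no orbit contains an edge, and the characteristic $p$ of the ground field does not divide the order $n$ of $a$. His theorem holds over a subring $A$ of $\Z[\zeta_n]$, and he asks whether $A=\Z$. The subsequent work on folded KLR algebras that we know of, \cite{MSZ1,W}, keeps to the same setting.

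Our main result is Theorem \ref{main}, a categorification theorem which applies to every automorphism when $p\nmid n$, and to every admissible automorphism in every characteristic. More generally it only needs the $p$-part of $a$ to be admissible. The quantum group which appears is that of the orbit Lie algebra of Fuchs, Ray and Schweigert \cite{FRS}. For example the flip of $A_{2l}$ now categorifies type $C_l$. We do not treat orbits of type $A_2$ in characteristic two.

In the non-admissible case the corresponding statement for characters is the twining formula of \cite{FRS}, which we use, and a bijection of signed canonical bases in finite and affine types is studied in \cite{MSZ3}. What has to be added is a generator for each orbit of type $A_2$. Given the generators, our proof is a short triangularity argument in the style of \cite[\S3.2]{KL1}, and needs neither crystals nor $R$-matrices.

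When $p$ divides $n$, traces no longer see the whole automorphism, and we replace them by Brauer quotients. The key point is Theorem \ref{brauer}: the Brauer quotient of a KLR algebra is the KLR algebra of the folded Cartan datum. For instance a KLR algebra of type $G_2$ in characteristic three is obtained in this way from type $D_4$. It follows that folding by an automorphism of $p$-power order has nonnegative structure constants. The method is modelled on Brou\'e's treatment of $p$-permutation modules \cite{B}, and is an algebraic relative of Smith theory for sheaves \cite{T,LL}. At the level of quantum groups reduced modulo $p$, a quotient by orbit sums appears in \cite{MSZ2}.

Finally we show that the ring of coefficients in Theorem \ref{main} cannot be made smaller. For every $n\geq3$, Theorem \ref{example} gives an admissible folding with $A=\Z[\zeta_n]$. This answers \cite[Question 11.2]{Mc} negatively. It contradicts the inclusion $A\subset\Z[\zeta_n+\zeta_n\inv]$ stated in \cite[Lemma 11.3]{Mc}, and the equality $A=\Z$ stated in \cite[Theorem 3.16]{MSZ1}; see Remark \ref{conflict}. We prove that $A=\Z$ does hold in characteristic zero if the parameters of the KLR algebra are rational.

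\section{KLR Algebras}\label{klr}

Let $(I,\cdot)$ be a Cartan datum with $I$ finite. Thus $d_i=i\cdot i/2$ is a positive integer and $c_{ii'}=i\cdot i'/d_i$ is a nonpositive integer for $i\neq i'$. Let $a$ be an automorphism of $(I,\cdot)$ of order $n$, and let $\Gamma=\langle a\rangle$.

For an orbit $j\subset I$, the integer $s_j=\sum_{i'\in j}c_{ii'}$ is the same for all $i\in j$. It equals $2$ if the vertices of $j$ are pairwise orthogonal, and we then say that $j$ has \emph{type $A_1$}. It equals $1$ if $j$ is a disjoint union of diagrams $A_2$, and we then say that $j$ has \emph{type $A_2$}. Otherwise $s_j\leq0$. Let $J$ be the set of orbits with $s_j>0$, and embed $\Z J$ in $\Z I$ by
\[
 j\mapsto \frac{2}{s_j}\sum_{i\in j}i .
\]
The restricted form makes $J$ a Cartan datum, with $d_j=2|j|d_i/s_j$ and $c_{jj'}=i\cdot j'/d_i$ for $i\in j$. This is the Cartan datum of the orbit Lie algebra. Put $q_j=q^{d_j}$, and write $[c]_j!$ for the quantum factorial in $q_j$.

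Let $k$ be an algebraically closed field of characteristic $p\geq0$. Write $\Gamma=\Pi\times C$, where $\Pi$ is the Sylow $p$-subgroup, taken to be trivial if $p=0$. Let $m=|C|$. Our only assumption is
\begin{equation}\label{hyp}
 \text{distinct vertices in the same $\Pi$-orbit are orthogonal.}
\end{equation}
This is automatic if $p\nmid n$ or if $a$ is admissible. For odd $p$ it holds on every orbit in $J$, since an element of $\Gamma$ which exchanges two vertices has even order.

Fix polynomials $Q_{ii'}(u,v)\in k[u,v]$ with $Q_{ii}=0$, $Q_{ii'}(u,v)=Q_{i'i}(v,u)$ and $Q_{ai,ai'}=Q_{ii'}$. For $i\ne i'$ we require $Q_{ii'}$ to be homogeneous of degree $-2\,i\cdot i'$ when $u,v$ have degrees $2d_i,2d_{i'}$, and to contain $u^{-c_{ii'}}$ and $v^{-c_{i'i}}$ with nonzero coefficients.

For $\nu\in\N I$, the KLR algebra $R(\nu)$ is generated by orthogonal idempotents $e_\ii$, which are indexed by the words $\ii$ of weight $\nu$ and have sum $1$, by \emph{dots} $y_h$ and by \emph{crossings} $\tau_h$. The dots commute with each other and with the $e_\ii$. The other relations are $\tau_he_\ii=e_{s_h\ii}\tau_h$, $\tau_h\tau_l=\tau_l\tau_h$ for $|h-l|>1$, and
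\begin{align*}
 \tau_h^2e_\ii&=Q_{\ii_h\ii_{h+1}}(y_h,y_{h+1})e_\ii,\\
 (\tau_hy_l-y_{s_h(l)}\tau_h)e_\ii&=\delta_{\ii_h,\ii_{h+1}}(\delta_{l,h+1}-\delta_{l,h})e_\ii,\\
 (\tau_{h+1}\tau_h\tau_{h+1}-\tau_h\tau_{h+1}\tau_h)e_\ii&=\delta_{\ii_h,\ii_{h+2}}
 \frac{Q_{\ii_h\ii_{h+1}}(y_h,y_{h+1})-Q_{\ii_h\ii_{h+1}}(y_{h+2},y_{h+1})}{y_h-y_{h+2}}e_\ii .
\end{align*}
The degrees of $y_he_\ii$ and $\tau_he_\ii$ are $\ii_h\cdot\ii_h$ and $-\ii_h\cdot\ii_{h+1}$. Modules are graded, $q$ is the grading shift, and $\Hom$ includes maps of all degrees. The words of a module $M$ are the $\ii$ with $e_\ii M\neq0$. We write $\circ$ for induction, $\Res_{\la,\mu}$ for restriction to $R(\la)\otimes R(\mu)$, and $\psi$ for the antiautomorphism fixing the generators.

The group $\Gamma$ acts by relabelling the idempotents. After rescaling crossings by square roots, which can be done equivariantly, we assume that $Q_{ii'}=1$ whenever $i$ and $i'$ are orthogonal and lie in the same $\Gamma$-orbit.

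We use the following standard facts from \cite{KL1,KL2,R}. For general $Q_{ii'}$, the categorification in (R3) is also the case $a=1$ of \cite[Theorem 6.1]{Mc}.

\begin{enumerate}
\item[(R1)] Fix a reduced expression for each permutation $u$. The elements $y^{\bb}\tau_ue_\ii$ form a basis of $R(\nu)$. Hence induction is exact and is described by shuffles. The centre of $R(\nu)$ is the tensor product over $i\in I$ of the rings of symmetric polynomials in the dots of colour $i$, and $R(\nu)$ is free over it.
\item[(R2)] Fix a total order on $I$. There is a faithful module $\Pol=\bigoplus_\ii k[y]e_\ii$. On $k[y]e_\ii$, the crossing $\tau_h$ acts by $\partial_h=(y_h-y_{h+1})\inv(s_h-1)$ if $\ii_h=\ii_{h+1}$, by $s_h$ if $\ii_h<\ii_{h+1}$, and by $Q_{\ii_{h+1}\ii_h}(y_h,y_{h+1})s_h$ otherwise.
\item[(R3)] The split Grothendieck ring of finitely generated projective modules is Lusztig's integral form $\f_I$ for $(I,\cdot)$, with $[R(i)]=\theta_i$. Each simple module and each indecomposable projective has a unique self-dual shift.
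\item[(R4)] Up to shift, $L(i)^{\circ c}$ is the only simple $R(ci)$-module, where $L(i)$ is one-dimensional. As a module over the dots it is the coinvariant algebra of $S_c$, of dimension $c!$.
\end{enumerate}

A \emph{block} is a set of pairwise orthogonal vertices inside one $\Gamma$-orbit. Let $w=(B_1,\ldots,B_l)$ be a sequence of blocks. Its \emph{strands} are the pairs $(h,i)$ with $i\in B_h$. Ordering each block gives a word, and so an idempotent $e_w$. The crossings inside a block are invertible, have degree zero and compose like permutations. We use them to identify the idempotents coming from different orderings. Then $P_w=R(\nu)e_w$ and $M_w=e_wM$ do not depend on the ordering, and neither do the dots $y_{h,i}$.

Let $T_h$ be the product of crossings which moves $B_h$ past $B_{h+1}$. This too is independent of the orderings. Indeed, sliding a crossing of $i,i'\in B_h$ past a strand of $B_{h+1}$ is a braid relation whose error term is zero or a difference quotient of $Q_{ii'}=1$. The same holds for crossings inside $B_{h+1}$.

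In particular, if a subgroup of $\Gamma$ preserves each block of $w$, then it acts on $P_w$, permutes the dots and fixes the $T_h$.

\section{The Grothendieck Group Construction}

Let $\zeta\in\mathbb C$ be a primitive $m$-th root of unity, and identify the $m$-th roots of unity in $k$ with those in $\mathbb C$. The \emph{bar involution} of $\Z[\zeta,q,q\inv]$ inverts both $\zeta$ and $q$.

Suppose $a\nu=\nu$. Let $\cC_\nu$ be the category of graded modules over the smash product $R(\nu)\#\Gamma$. For $X\in\cC_\nu$, the object $\zeta X$ is obtained by multiplying the action of $a$ by $\zeta$. An object is \emph{traceless} if it is induced from $R(\nu)\#\Gamma'$ for a proper subgroup $\Gamma'$.

If $\Pi\neq1$, let $\Pi_0$ be its subgroup of index $p$. The \emph{Brauer quotient} of a $k\Gamma$-module or $k\Pi$-module $V$ is
\[
 \Br(V)=V^\Pi\Big/\Big\{\sum_{g\in\Pi/\Pi_0}gv\ \Big|\ v\in V^{\Pi_0}\Big\}.
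\]
If $\Pi=1$ we put $\Br(V)=V$. Equivariant bilinear maps descend to Brauer quotients. If $V$ has a basis permuted by $\Pi$, then the fixed basis elements give a basis of $\Br(V)$.

An equivariant module $X$, finitely generated and projective over $R(\nu)$, is \emph{negligible} if $\mathrm{id}_X$ vanishes in $\Br\End_{R(\nu)}(X)$. For $\Pi=1$ this forces $X=0$. Otherwise, by Higman's criterion, it says that $X$ is a summand of a module induced from the subgroup of index $p$.

Let $\cP_\nu$ consist of those $X\in\cC_\nu$ which, as $R(\nu)\#\Pi$-modules, are summands of a finite direct sum of negligible modules and shifts of modules $P_w$, with $w$ a sequence of $\Pi$-orbits. If $p\nmid n$, this is the category of all finitely generated projective objects, as in \cite{Mc}. In general it is the analogue of the category of $p$-permutation modules. It is Krull--Schmidt, because degree zero endomorphism algebras are finite dimensional.

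Define $K(\cP_\nu)$ to be the $\Z[\zeta,q,q\inv]$-module generated by the objects of $\cP_\nu$, with relations
\[
 [X\oplus X']=[X]+[X'],\qquad [\zeta X]=\zeta[X],\qquad [qX]=q[X],
\]
and $[X]=0$ if $X$ is traceless or negligible. Let $K(\cP)=\bigoplus_\nu K(\cP_\nu)$. The same definitions for $R(\la)\otimes R(\mu)$, using the modules $P_w\boxtimes P_{w'}$, give $\cP_{\la\sqcup\mu}$ and its Grothendieck group.

If $a$ acts on a graded space $V$ with $a^m=1$, let $\Tr(V)=\sum_d t_dq^d$, where $t_d$ is the sum of the eigenvalues of $a$ on $V_d$, lifted to $\mathbb C$. We define
\[
 (X,X')=\Tr\Br\big(X^\psi\otimes_{R(\nu)}X'\big).
\]
The dual of $X\in\cP_\nu$ is $\D X=\Hom_{R(\nu)}(X,R(\nu))$, made into a left module by $\psi$. Thus $X^\psi\otimes_{R(\nu)}X'\cong\Hom_{R(\nu)}(\D X,X')$ and $\D P_w\cong P_w$.

When $p\nmid n$ we also use the category $\cL_\nu$ of finite dimensional objects of $\cC_\nu$, with duality $\D M=\Hom_k(M,k)$. Its Grothendieck group is defined in the same way, with short exact sequences in place of direct sums. Call a simple $R(\nu)$-module \emph{invariant} if it is isomorphic to its twist by $a$. By Schur's lemma such a module has an equivariant structure, which is unique up to a power of $\zeta$.

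The next lemma collects the formal part of \cite[\S\S3--5]{Mc}. We recall the arguments to show that admissibility plays no role.

\begin{lemma}\label{formal}
Suppose $p\nmid n$.
\begin{enumerate}
\item Choose a grading and an equivariant structure on each invariant simple module $L$. The classes $[L]$ form a basis of $K(\cL_\nu)$. The pairing with $K(\cP_\nu)$ is perfect, and the dual basis element $\beta_L$ is the class of the dual of the projective cover of $L$. The Grothendieck groups for $R(\la)\otimes R(\mu)$ are the tensor products of those for the factors.
\item Induction and restriction define a product and a coproduct $r$ on both $K(\cP)$ and $K(\cL)$. The coproduct is multiplicative for the rule
\begin{equation}\label{twist}
 (x_1\otimes x_2)(x_1'\otimes x_2')=q^{-\deg x_2\cdot\deg x_1'}\,x_1x_1'\otimes x_2x_2'.
\end{equation}
The product and coproduct are adjoint, both for the symmetric form on $K(\cP)$ and for the pairing of $K(\cP)$ with $K(\cL)$.
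\item The dualities are semilinear for the bar involution, $\D$ is multiplicative on $K(\cP)$, and $(\D x,\D z)=\overline{(x,z)}$ for $x\in K(\cP)$ and $z\in K(\cL)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Clifford theory, a simple object is either traceless or an invariant simple module with an equivariant structure. The radical of $R(\nu)\#\Gamma$ is generated by that of $R(\nu)$, so the same dichotomy holds for projective covers. Hence the classes in (1) span. The pairing respects the relations, since the eigenvalues of $a$ on an induced representation are stable under multiplication by a nontrivial root of unity. By Schur's lemma the two spanning sets are dual, so both are bases. Simple modules over a tensor product are outer products of simple modules, which finishes (1).

For $X\in\cC_\la$ and $X'\in\cC_\mu$, the Mackey filtration \cite[Proposition 2.18]{KL1} of $\Res_{\la',\mu'}(X\circ X')$ is indexed by the quadruples $\eta$ with
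\[
 \eta_1+\eta_2=\la,\quad \eta_3+\eta_4=\mu,\quad \eta_1+\eta_3=\la',\quad \eta_2+\eta_4=\mu'.
\]
Filter by the height of $\eta_2$. This filtration is stable under $a$, and each layer is a direct sum of Mackey subquotients, which are permuted by $a$. The non-invariant $\eta$ therefore contribute traceless objects. An invariant $\eta$ contributes the corresponding term of (\ref{twist}). It does so equivariantly, because the crossing which generates it is fixed by $a$. For projective objects the filtration splits. Adjointness is associativity of the tensor product. Part (3) follows from natural isomorphisms of the underlying modules.
\end{proof}

\section{The Statement of the Categorification Theorems}

Let $\f$ be Lusztig's algebra for $(J,\cdot)$ over $\Z[q,q\inv]$, with his parameter $v$ equal to $q\inv$ \cite[Chapter 1]{L}. We recall the construction. The free $\Q(q)$-algebra on generators $\theta_j$ has a coproduct $r$, multiplicative for (\ref{twist}), for which the $\theta_j$ are primitive. It has a unique bilinear form with $(1,1)=1$ and $(\theta_j,\theta_{j'})=\delta_{jj'}(1-q_j^2)\inv$ for which product and coproduct are adjoint. Inside the quotient by the radical, $\f$ is the subring generated over $\Z[q,q\inv]$ by the divided powers $\theta_j^{(c)}=\theta_j^c/[c]_j!$. The bar involution of $\f$ fixes the $\theta_j$.

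\begin{theorem}\label{main}
Assume (\ref{hyp}). The nonzero classes of self-dual indecomposable objects, taken up to sign, form a basis $\B$ of $K(\cP)$. There is a grading preserving $\Z[\zeta,q,q\inv]$-linear isomorphism
\[
 \gamma:\f\otimes_\Z\Z[\zeta]\longrightarrow K(\cP)
\]
with the following properties.
\begin{enumerate}
\item $\gamma(\theta_j^{(c)})\in\pm\B$ for all $j\in J$ and $c\in\N$.
\item The product corresponds to induction and the coproduct to restriction.
\item The bar involution corresponds to $\D$.
\item $\gamma$ is an isometry.
\item Let $A\subset\Z[\zeta]$ be the subring generated by the coefficients of the structure constants for multiplication in the basis $\B$. Then $\gamma(\f\otimes A)$ is the $A[q,q\inv]$-span of $\B$.
\end{enumerate}
In particular $K(\cP_\nu)=0$ unless $\nu\in\N J$.
\end{theorem}

When $p\mid n$, it is part of the assertion that these operations on $K(\cP)$ are well defined. That case is reduced to the case $p\nmid n$ as follows.

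Let $\bar I$ be the set of $\Pi$-orbits. By (\ref{hyp}) it is a Cartan datum under $B\mapsto\sum_{i\in B}i$. The automorphism $a$ has order $m$ on $\bar I$, and folding $\bar I$ gives the same $J\subset\Z I$. For distinct $B,B'\in\bar I$, expand
\[
 \prod_{i\in B,\ i'\in B'}Q_{ii'}(u_i,v_{i'})
\]
and keep only the $\Pi$-invariant monomials. The result is a polynomial $\bar Q_{BB'}$ in $\prod_iu_i$ and $\prod_{i'}v_{i'}$. These polynomials satisfy the conditions of \S\ref{klr}; the extreme coefficients are seen to be nonzero by setting all the $u_i$, or all the $v_{i'}$, to zero. Let $\bar R(\nu)$ be the resulting KLR algebra, and let $\bar\cP_\nu$ be the category of finitely generated projective $\bar R(\nu)\#C$-modules.

\begin{theorem}\label{brauer}
Assume (\ref{hyp}), and let $w,w'$ run over the sequences of $\Pi$-orbits of weight $\nu$. There is an isomorphism of graded algebras
\[
 \bigoplus_{w,w'}\Br\big(e_wR(\nu)e_{w'}\big)\cong\bar R(\nu).
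\]
The functor $X\mapsto\bigoplus_w\Br(X_w)$ induces a bijection from the non-negligible indecomposable objects of $\cP_\nu$ to the indecomposable objects of $\bar\cP_\nu$. It induces an isomorphism $K(\cP)\cong K(\bar\cP)$ which respects induction, restriction, duality and the bilinear form.
\end{theorem}

For example, fold $D_4$ by triality in characteristic three, with $Q(u,v)=u-v$ on each edge. Then $\bar Q(u,v)=u-v^3$, and $\bar R(\nu)$ is a KLR algebra of type $G_2$.

\begin{corollary}
If $a$ is admissible and $n$ is a power of $p$, then $K(\cP)\cong\f$, and the structure constants of $\B$ for the product and the coproduct lie in $\N[q,q\inv]$.
\end{corollary}

\begin{proof}
Here $m=1$, so $K(\bar\cP)$ is an ordinary split Grothendieck group and the structure constants are graded multiplicities.
\end{proof}

\begin{corollary}
The Grothendieck group of finite dimensional $\bar R(\nu)\#C$-modules modulo traceless ones, summed over $\nu$, is isomorphic to the graded dual of $\f\otimes\Z[\zeta]$, compatibly with products, coproducts and bar involutions. When $p\nmid n$ this group is $K(\cL)$.
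\end{corollary}

\begin{proof}
Dualise Theorem \ref{main} for $\bar I$, using Lemma \ref{formal}.
\end{proof}

Our last theorem shows that the ring $\Z[\zeta]$ is really needed.

\begin{theorem}\label{example}
Let $n\geq3$ and suppose $p\nmid n$. There is a Cartan datum with all $d_i=1$, an admissible automorphism of order $n$ with two orbits $j,j'$, and a choice of polynomials $Q_{ii'}$, such that an element of $\B$ occurs in $\gamma(\theta_j^{(2n)}\theta_{j'}\theta_j\theta_{j'}^{(2n)})$ with coefficient
\[
 \pm\sum_{d=0}^n\zeta^dq^{2d-n}.
\]
In particular $A=\Z[\zeta]$.
\end{theorem}

\section{One Orbit}

In this section and the next we assume $p\nmid n$. We begin by counting invariant modules.

\begin{lemma}\label{count}
Up to shift, the number of invariant simple $R(\nu)$-modules is the rank of $\f_\nu$ if $\nu\in\N J$, and is zero otherwise.
\end{lemma}

\begin{proof}
The isomorphism in (R3) commutes with $a$, which permutes the basis of self-dual indecomposable projectives. So the number we want is the trace of $a$ on $(\f_I)_\nu$. Let $\mathfrak n_I$ and $\mathfrak n_J$ be the positive parts of the Kac--Moody algebras of $I$ and $J$. By \cite[Theorem 33.1.3]{L}, the algebras $\f_I$ and $\f$ specialise at $q=1$ to $U(\mathfrak n_I)$ and $U(\mathfrak n_J)$. The twining character formula for Verma modules \cite[Theorem 3.1]{FRS} states that the trace of $a$ on $U(\mathfrak n_I)_\nu$ is $\dim U(\mathfrak n_J)_\nu$ if $\nu\in\N J$, and is zero otherwise.
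\end{proof}

Fix $j\in J$, let $t$ be its number of connected components, and put $d=d_i$ for $i\in j$. The automorphism $a^t$ preserves each component. In type $A_2$ it exchanges the two vertices of a component, which we call $1$ and $2$. Then $n$ is even, so $p\neq2$. Let $L(12)$ and $L(21)$ be the one-dimensional modules with the indicated words.

\begin{lemma}\label{a2}
Any product of copies of $L(12)$ and $L(21)$ is simple.
\end{lemma}

\begin{proof}
Let $M$ be a product with $c$ factors, of which $h$ are $L(12)$. Put $\ii(l)=1^l2^c1^{c-l}$. By the shuffle description, $e_{\ii(l)}M$ vanishes for $l\neq h$ and has dimension $h!\,c!\,(c-h)!$ for $l=h$. By (R4), no nonzero weight space for $\ii(h)$ has smaller dimension. So exactly one composition factor of $M$ has the word $\ii(h)$, and it has no other word $\ii(l)$.

As $h$ varies we obtain $c+1$ different simple modules. By (R3) there are no others of this weight. Hence every composition factor of $M$ has one of the words $\ii(l)$, and $M$ is simple.
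\end{proof}

Let $S$ be the module $L(i)$ in type $A_1$, and $q^dL(12)\circ L(21)$ in type $A_2$. It is simple with bar-invariant character. It therefore has a nondegenerate form $\langle\cdot,\cdot\rangle$ of degree zero which is contravariant for $\psi$, and this form is unique up to a scalar.

\begin{lemma}\label{sign}
In type $A_2$ there is an isometry $\sigma_0$ of $S$ such that $\sigma_0^2=1$ and $\sigma_0(xv)=a^t(x)\sigma_0(v)$ for all $x$ in the KLR algebra and $v\in S$.
\end{lemma}

\begin{proof}
The twist of $S$ by $a^t$ is simple, has the word $1221$ and has bar-invariant character. By the proof of Lemma \ref{a2} it is isomorphic to $S$. So a semilinear map $\sigma_0$ exists, and we scale it so that $\sigma_0^2=1$.

Let $v$ be the generating vector of the induced module $S$, and let $u=\tau_1\tau_3\tau_2$. Then $v,\tau_2v$ is a basis of $e_{1221}S$ and $uv,\tau_2uv$ is a basis of $e_{2112}S$. In both cases the degrees are $d,-d$. Hence $\sigma_0v=\kappa uv$ for a scalar $\kappa$, and $v=\sigma_0^2v=\kappa^2u^2v$. Since $\psi(u)\tau_2=\tau_2u$, we get
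\[
 \langle\sigma_0v,\sigma_0\tau_2v\rangle=\kappa^2\langle uv,\tau_2uv\rangle
 =\langle v,\tau_2\kappa^2u^2v\rangle=\langle v,\tau_2v\rangle\neq0.
\]
The form $\langle\sigma_0\cdot,\sigma_0\cdot\rangle$ is contravariant, so it is a multiple of $\langle\cdot,\cdot\rangle$. The multiple is $1$.
\end{proof}

In type $A_1$ put $\sigma_0=1$. Let $L(j)=S_0\circ\cdots\circ S_{t-1}$, where $S_h$ is $S$ relabelled by $a^h$. As $Q_{ii'}=1$ between different components, this is a direct sum of copies of $S^{\otimes t}$ indexed by shuffles, and crossings between different components just permute the copies. Let $a$ act by relabelling the shuffle and by
\[
 v_0\otimes\cdots\otimes v_{t-1}\mapsto\sigma_0v_{t-1}\otimes v_0\otimes\cdots\otimes v_{t-2}.
\]
This operator has order dividing $|j|$, and it preserves the orthogonal sum of the tensor product forms. So $L(j)$ is a self-dual object of $\cL_j$.

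Induction from mutually orthogonal components is an equivalence of categories. By (R4) and Lemma \ref{a2}, it follows that
\[
 L(j^c):=q_j^{\binom c2}L(j)^{\circ c}
\]
is a simple $R(cj)$-module. By Lemma \ref{count}, these are the only invariant simple modules supported on $j$, and $[L(j)]$ is primitive. Let $P(j)^{(c)}$ be the projective cover of $L(j^c)$, and put $P(j)=P(j)^{(1)}$. The object $P(j)$ is self-dual, and its class is also primitive.

\begin{lemma}\label{divided}
The objects $L(j^c)$ and $P(j)^{(c)}$ are self-dual, and $[P(j)]^c=[c]_j!\,[P(j)^{(c)}]$.
\end{lemma}

\begin{proof}
Lemma \ref{formal}(2) gives $([P(j)]^c,[L(j)]^c)=\sum_{u\in S_c}q_j^{-2\ell(u)}$. Therefore $([P(j)]^c,[L(j^c)])=[c]_j!$. This is bar-invariant and $[P(j)]^c$ is fixed by $\D$. Since $K(\cL_{cj})$ has rank one, both claims follow from Lemma \ref{formal}.
\end{proof}

\begin{lemma}\label{norm}
We have $(P(j),P(j))=(1-q_j^2)\inv$.
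\end{lemma}

\begin{proof}
We need the trace of $a$ on the endomorphism algebra of the module underlying $P(j)$. This algebra is $E^{\otimes t}$, where $E$ is the endomorphism algebra of the projective cover of $S$, and $a$ permutes the factors cyclically. So the trace is obtained from that of $a^t$ on $E$ by substituting $q^t$ for $q$. In type $A_1$ we have $E=k[y]$ with trivial action, and we are done.

In type $A_2$ put $z=q^{2d}$. We must show that $a^t$ has trace $(1-z^4)\inv$ on $E$. Let $R$ be the KLR algebra of the weight of $S$. Let $e\in e_{1221}Re_{1221}$ be a primitive idempotent of the nil Hecke algebra on the two middle strands. By (R1), $e_{1221}Re_{1221}$ has graded dimension $(1+z)(1+z\inv)(1-z)^{-4}$. So $eRe$ has graded dimension $(1-z)^{-4}$. Thus $Re$ is indecomposable. As $eS\ne0$, we may identify $E$ with $eRe$, up to passing to the opposite algebra. Since $E_0=k$, the automorphism $a^t$ of $E$ is an involution.

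Let $Z=Z_1\otimes Z_2$ be the centre of $R$, where $Z_i$ is the ring of symmetric polynomials in the two dots of colour $i$. Let $F$ be the fraction field of $Z$. Comparing ranks in (R1) and (R2) shows that $R\otimes_ZF$ is a matrix algebra. The ratio of the graded dimensions of $E$ and $Z$ is $(1+z)^2$, so $E\otimes_ZF$ is central simple of dimension four.

Let $x=(y_1-y_4)e$ and $x'=a^t(x)$. Then $x^2=\Delta_1$ and $x'^2=\Delta_2$, where $\Delta_i\in Z_i$ is the discriminant. None of $\Delta_1$, $\Delta_2$, $\Delta_1\Delta_2$ is a square in $F$. Hence $F[x]$ is a quadratic field extension which does not contain $x'$, and $1,x,x',xx'$ are linearly independent over $F$. Their degrees are $0,2d,2d,4d$, so by comparing graded dimensions they form a $Z$-basis of $E$.

The elements $x$ and $x'$ have reduced trace zero, so $xx'+x'x\in F\cap E=Z$. Thus $a^t$ exchanges $x$ and $x'$, and sends $xx'$ to $-xx'$ modulo $Z$. It exchanges $Z_1$ and $Z_2$, so its trace on $Z$ is $(1-z^2)\inv(1-z^4)\inv$. Its trace on $E$ is $1-z^2$ times this, as required.
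\end{proof}

\section{Proof of the Main Theorem in Coprime Characteristic}

The following lemma is a version of the lemmas of \cite[\S3.2]{KL1} in which a vertex is replaced by a set of vertices.

\begin{lemma}\label{parabolic}
Let $O\subset I$.
\begin{enumerate}
\item Let $L'$ and $N$ be simple modules of weights $\la\in\N O$ and $\mu$, and suppose no word of $N$ begins in $O$. Then $\Res_{\la,\mu}(L'\circ N)=L'\boxtimes N$. The module $L'\circ N$ has a unique maximal submodule, namely the largest one killed by $\Res_{\la,\mu}$.
\item Let $L$ be a simple $R(\nu)$-module. Among the $\la\in\N O$ with $\Res_{\la,\nu-\la}L\neq0$ there is a largest one. For this $\la$ the restriction is a simple module $L'\boxtimes N$, and $L$ is the head of $L'\circ N$.
\end{enumerate}
\end{lemma}

\begin{proof}
In any shuffle of a word of $L'$ with a word of $N$, an initial segment with letters in $O$ comes entirely from $L'$. This gives the formula in (1). The subspace $L'\boxtimes N$ is simple and generates $L'\circ N$, which gives the rest of (1).

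For (2), choose such a $\la$ of maximal height, and a simple submodule $L'\boxtimes N$ of the restriction. By maximality no word of $N$ begins in $O$. By adjunction $L$ is a quotient of $L'\circ N$. Now apply (1) and the observation about shuffles.
\end{proof}

Take $O$ to be an orbit and $L$ to be invariant. By uniqueness, $\la$, $L'$ and $N$ are invariant. Lemma \ref{count} then shows that $\la=0$ if $O\notin J$. If $O=j\in J$, it shows that $\la=cj$ for some $c$, which we denote by $\e_j(L)$. In this case
\[
 \Res_{cj,\nu-cj}L\cong L(j^c)\boxtimes N
\]
for a suitable grading and equivariant structure on $N$. If $\nu\neq0$, then $\e_j(L)>0$ for at least one $j\in J$.

\begin{lemma}\label{triangular}
The gradings and equivariant structures in Lemma \ref{formal}(1) can be chosen so that every $\beta_L$ is fixed by $\D$. If $c=\e_j(L)>0$ and $N$ is as above, then
\begin{equation}\label{tri}
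 [P(j)^{(c)}]\,\beta_N=\pm\beta_L+\sum_{\e_j(M)>c}g_M\beta_M,\qquad g_M\in\Z[\zeta,q,q\inv].
\end{equation}
\end{lemma}

\begin{proof}
The coefficient of $\beta_M$ on the left is the pairing of $[P(j)^{(c)}]\otimes\beta_N$ with $[\Res_{cj,\nu-cj}M]$. It vanishes if $\e_j(M)<c$. If $\e_j(M)=c$, Lemma \ref{parabolic} shows that it vanishes for $M\neq L$, and is a monomial $\zeta^sq^h$ for $M=L$. So (\ref{tri}) holds for arbitrary choices, with this monomial in place of the sign.

Suppose by induction that the choices have been made in smaller heights. For each $L$, pick one $j$ with $\e_j(L)>0$, and normalise $L$ so that the monomial is $1$. The left side of (\ref{tri}) is fixed by $\D$. By (R3), $\D$ multiplies each $\beta_M$ by a monomial. Hence $\D\beta_L=\beta_L$. For any other $j$ the monomial is now bar-invariant, so it is $\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} when $p\nmid n$]
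The nonzero classes of indecomposable objects are the $\zeta^sq^h\beta_L$, and such an object is determined by its class. It is self-dual precisely when $\zeta^sq^h=\pm1$. This gives the basis $\B$.

Extend scalars to $\Q(\zeta)(q)$, and let $\chi$ be the homomorphism from the free algebra to $K(\cP)$ with $\chi(\theta_j)=[P(j)]$. By Lemma \ref{divided} it sends $\theta_j^{(c)}$ to $[P(j)^{(c)}]$. It respects coproducts, because $[P(j)]$ is primitive and $r$ is multiplicative. By Lemmas \ref{formal}(2) and \ref{norm} it is an isometry. Its kernel therefore lies in the radical of the form.

We claim that each $\beta_L$ is an $A[q,q\inv]$-linear combination of products of the $[P(j)^{(c)}]$. The $g_M$ in (\ref{tri}) are structure constants, so they lie in $A[q,q\inv]$. The claim follows from (\ref{tri}) by induction on the height of $\nu$ and, for fixed $\nu$ and $j$, by descending induction on $\e_j(L)>0$.

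In particular $\chi$ is surjective. By Lemma \ref{count}, $K(\cP_\nu)$ and $\f_\nu$ have the same rank, so the kernel of $\chi$ equals the radical. Thus $\chi$ induces an injection $\gamma:\f\otimes\Z[\zeta]\to K(\cP)$, which is surjective by the claim.

We have already checked (1), (2) and (4). Part (3) holds on generators. In (5), one inclusion is the claim and the other follows from (1).
\end{proof}

\section{The Brauer Quotient}

In this section $p\mid n$, and $w,w'$ denote sequences of $\Pi$-orbits. These orbits are blocks by (\ref{hyp}). We abbreviate $R(\nu)$ to $R$. For $w=(B_1,\ldots,B_l)$, put $Y_h=\prod_{i\in B_h}y_{h,i}$.

\begin{lemma}\label{permbasis}
The space $e_wRe_{w'}$ has a homogeneous basis permuted by $\Pi$. The fixed basis elements are the products $Y^{\bb}T_u$. Here $\bb\in\N^l$, the permutation $u$ of blocks carries $w'$ to $w$, and $T_u$ is the product of the $T_h$ along a chosen reduced expression for $u$.
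\end{lemma}

\begin{proof}
Let $u$ be a colour preserving bijection from the strands of $w'$ to those of $w$. By a \emph{reduced diagram} for $u$ we mean an element $\tau_u$, formed using any orderings of the blocks and any reduced expression.

Two strands whose colours are equal or non-orthogonal lie in different blocks at both ends. So whether they cross does not depend on these choices. Hence the degree of a reduced diagram depends only on $u$, and so does its number $\ell_0(u)$ of crossings of equal colours. By (R2), a reduced diagram acts on $\Pol$ as
\[
 f_uu+\sum_{\ell_0(u')<\ell_0(u)}f_{u'}u',
\]
where the coefficients are rational functions and $f_u\neq0$. So any family consisting of one reduced diagram for each $u$ is linearly independent over the dots. By (R1) and a comparison of graded dimensions, it is a basis of $e_wRe_{w'}$ over the dots.

It remains to choose such a family equivariantly. Let $H\subset\Pi$ be the stabiliser of $u$. Refine $w$ and $w'$ by splitting each block into its $H$-orbits. Then $u$ is a permutation of the refined blocks. A reduced product of crossings of refined blocks is therefore a reduced diagram for $u$, and it is fixed by $H$. Make this choice for one $u$ in each $\Pi$-orbit, translate by $\Pi$, and multiply by monomials in the dots. A fixed basis element must have $H=\Pi$ and an invariant monomial.
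\end{proof}

Let $R^\flat=\bigoplus_{w,w'}\Br(e_wRe_{w'})$.

\begin{proposition}\label{algebra}
There is an isomorphism $R^\flat\cong\bar R(\nu)$ sending $Y_h$ to $y_h$ and $T_h$ to $\tau_h$. It commutes with $a$, with $\psi$ and with the embeddings which define induction.
\end{proposition}

\begin{proof}
The degrees of $Y_h$ and $T_h$ are $B_h\cdot B_h$ and $-B_h\cdot B_{h+1}$. By Lemma \ref{permbasis} and (R1), the algebra $R^\flat$ is generated by these elements and the idempotents, and it has the same graded dimension as $\bar R(\nu)$.

Order $\bar I$, and order $I$ compatibly. As $Q_{ii'}=1$ inside a $\Pi$-orbit, the module $\Pol$ is $\Pi$-equivariant, and $\Pi$ acts on $\Pol_w=k[y_{h,i}]$ by permuting the variables. So $R^\flat$ acts on
\[
 \bigoplus_w\Br(\Pol_w)=\bigoplus_wk[Y_1,\ldots,Y_l].
\]
The map $\Pol_w^\Pi\to\Br(\Pol_w)$ is the ring homomorphism which discards the non-invariant monomials. We compute the action of $T_h$.

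If $B_h<B_{h+1}$, then $T_h$ exchanges the two sets of variables. If $B_h>B_{h+1}$, it exchanges them and multiplies by the product of the $Q_{ii'}$ over all pairs of crossing strands. In the Brauer quotient this product becomes $\bar Q_{B_{h+1}B_h}(Y_h,Y_{h+1})$.

If $B_h=B_{h+1}=B$, then $T_h$ is the product over $i\in B$ of the divided differences in $y_{h,i},y_{h+1,i}$. Let $g(u,v)$ be the divided difference of $u^bv^{b'}$. Then
\[
 T_h(Y_h^bY_{h+1}^{b'})=\prod_{i\in B}g(y_{h,i},y_{h+1,i}).
\]
The invariant monomials in this product arise by taking the same term from every factor. The coefficients of $g$ lie in the prime field and $|B|$ is a power of $p$. So the image in the Brauer quotient is $g(Y_h,Y_{h+1})$.

Thus the generators of $R^\flat$ act exactly as those of $\bar R(\nu)$ do in its faithful module (R2). This gives a surjection $R^\flat\to\bar R(\nu)$, which is bijective by the equality of graded dimensions. The compatibilities are clear on generators.
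\end{proof}

For $X\in\cP_\nu$, let $\bar X=\bigoplus_w\Br(X_w)$. This is an $\bar R(\nu)\#C$-module. The construction sends negligible modules to zero and $P_w$ to $\bar R(\nu)e_w$, so $\bar X$ lies in $\bar\cP_\nu$. The natural map
\begin{equation}\label{yoneda}
 \Br\Hom_R(X,X')\longrightarrow\Hom_{\bar R(\nu)}(\bar X,\bar X')
\end{equation}
is an isomorphism. Indeed it is enough to check this for $X=P_w$, where both sides are $\Br(X'_w)$, and for negligible $X$, where both sides vanish. The same statements hold for $\cP_{\la\sqcup\mu}$, since $\Br$ commutes with tensor products of permutation modules.

\begin{proof}[Proof of Theorem \ref{brauer}]
The first assertion is Proposition \ref{algebra}.

\emph{Indecomposable objects.} Taking $C$-invariants is exact. So (\ref{yoneda}) shows that $X\mapsto\bar X$ is full on degree zero morphisms, and that $\bar X=0$ only if $X$ is negligible. If $X$ is indecomposable and not negligible, then the degree zero endomorphism ring of $\bar X$ is a nonzero quotient of a local ring. Hence $\bar X$ is indecomposable. For the same reason, an isomorphism $\bar X\cong\bar X'$ between two such objects lifts to an isomorphism $X\cong X'$. Every indecomposable object of $\bar\cP_\nu$ is a summand of a shift of the image of some $\Ind_\Pi^\Gamma P_w$. This proves the bijection.

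\emph{Grothendieck groups.} The argument just given applies to any group $\Gamma'$ with $\Pi\subset\Gamma'\subset\Gamma$, and our functor commutes with induction from $\Gamma'$. So every traceless object of $\bar\cP_\nu$ is the image of a traceless object. Conversely, an object of $\cP_\nu$ induced from a proper subgroup is negligible if that subgroup does not contain $\Pi$, and has traceless image if it does. The functor also commutes with $\zeta$ and $q$. Thus the defining relations correspond, and $K(\cP_\nu)\cong K(\bar\cP_\nu)$. In the same way $K(\cP_{\la\sqcup\mu})\cong K(\bar\cP_{\la\sqcup\mu})$, which is $K(\cP_\la)\otimes K(\cP_\mu)$ by Lemma \ref{formal}(1).

\emph{Induction.} We have $P_w\circ P_{w'}=P_{ww'}$, and a product with a negligible factor is negligible. So $\cP$ is closed under $\circ$. The maps $X_w\otimes X'_{w'}\to(X\circ X')_{ww'}$ induce a natural $C$-equivariant map $\bar X\circ\bar X'\to\overline{X\circ X'}$. It is an isomorphism for $X=P_w$ and $X'=P_{w'}$, and when either factor is negligible. Hence it is always an isomorphism.

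\emph{Restriction.} For a set $\Sigma$ of strands of $w$, let $w|\Sigma$ be the sequence obtained by intersecting the blocks of $w$ with $\Sigma$. By (R1), $\Res_{\la,\mu}P_w$ is the direct sum of shifts of $P_{w|\Sigma}\boxtimes P_{w|\Sigma^c}$, over the sets $\Sigma$ of weight $\la$. The summand for $\Sigma$ is generated by the diagram which pulls $\Sigma$ to the left. This diagram is a product of block crossings, so it does not depend on any orderings. Therefore $\Pi$ permutes the summands as it permutes the sets $\Sigma$.

A fixed $\Sigma$ gives a shift of $P_{w'}\boxtimes P_{w''}$, with $w'$ and $w''$ sequences of $\Pi$-orbits. The other summands add up to a negligible module. Restriction also preserves negligibility, so it sends $\cP_{\la+\mu}$ to $\cP_{\la\sqcup\mu}$. It commutes with $X\mapsto\bar X$, because both composites are $\bigoplus_{w',w''}\Br(X_{w'w''})$.

\emph{Duality and the form.} The functor $\D$ fixes each $P_w$ and preserves negligibility, so it preserves $\cP_\nu$. By (\ref{yoneda}),
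\[
 \overline{\D X}=\bigoplus_w\Br\Hom_R(X,P_w)\cong\Hom_{\bar R(\nu)}(\bar X,\bar R(\nu))=\D\bar X .
\]
Applying (\ref{yoneda}) to $\Hom_R(\D X,X')$ now gives $(X,X')=(\bar X,\bar X')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} when $p\mid n$]
The order of $a$ on $\bar I$ is prime to $p$. So the theorem holds for $\bar R$, by the previous section. Transport it to $K(\cP)$ using Theorem \ref{brauer}.
\end{proof}

\section{The Ring of Coefficients}

We return to the case $p\nmid n$, and construct the example promised in Theorem \ref{example}. Let $I$ have vertices $i_s$ and $i'_s$ for $s\in\Z/n$, each with $d_i=1$, and let $a$ increase $s$ by one. The orbits are $j=\{i_s\}$ and $j'=\{i'_s\}$. Set
\[
 i_s\cdot i'_s=-2n,\qquad i'_s\cdot i_{s+1}=-(2n-1).
\]
All other pairs of distinct vertices are orthogonal, with $Q=1$. Choose $\alpha\in k$ with $\alpha^n=-1$, and put $Q_{i_si'_s}=G$ and $Q_{i'_si_{s+1}}=W$, where
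\begin{align*}
 G(u,v)&=\sum_{t=0}^{2n}u^tv^{2n-t},\\
 W(u,v)&=\sum_{t=0}^{n-1}\zeta^tu^tv^{2n-1-t}+\alpha\sum_{t=n+1}^{2n-1}\zeta^tu^tv^{2n-1-t}.
\end{align*}
The extreme coefficients are nonzero, so these parameters satisfy the conditions of \S\ref{klr}.

Let $c=2n+1$. Consider the algebra and the element
\[
 \cH=k[x_s,x'_s\mid s\in\Z/n]\big/(x_s^c,\,x_s'^{\,c}),\qquad
 \Phi=\prod_sG(x_s,x'_s)W(x'_s,x_{s+1}).
\]
The automorphism $a$ acts on $\cH$ by shifting the indices, and it fixes $\Phi$.

\begin{lemma}\label{annihilator}
We have $\cH/\Ann(\Phi)=k[x_0]/(x_0^{n+1})$, and $a$ acts on this quotient by $x_0\mapsto\zeta x_0$.
\end{lemma}

\begin{proof}
For $f\in\cH$, let $\phi(f)$ be the coefficient of $\prod_s(x_sx'_s)^{2n}$ in $f\Phi$. The top coefficient defines a perfect pairing on $\cH$, so $f\in\Ann(\Phi)$ if and only if $\phi(f\cH)=0$. The functional $\phi$ vanishes outside polynomial degree $n$.

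Since $(x_s-x'_s)G(x_s,x'_s)=x_s^c-x_s'^{\,c}=0$, we have $x_s-x'_s\in\Ann(\Phi)$. We may also replace $x'_s$ by $x_s$ in the factors $W$ of $\Phi$. So for $\bb\in\N^{\Z/n}$ with sum $n$, the number $\phi(x^{\bb})$ is the coefficient of $\prod_sx_s^{2n}$ in $x^{\bb}\prod_sW(x_s,x_{s+1})$.

Taking the term with index $t_s$ from the $s$-th factor contributes to this coefficient exactly when
\begin{equation}\label{flow}
 t_s-t_{s-1}=1-b_s\qquad\text{for all $s\in\Z/n$.}
\end{equation}
The integer solutions of (\ref{flow}) are the translates of a single solution by constants. In particular $\zeta^{\sum t_s}$ depends only on $\bb$.

A solution increases by at most one at each step around the cycle. Its values therefore form an interval of integers, say with $\rho+1\leq n$ elements. As the term $t=n$ is missing from $W$, a contributing solution lies entirely in $[0,n-1]$ or entirely in $[n+1,2n-1]$. There are $n-\rho$ solutions of the first kind and $n-1-\rho$ of the second. Therefore
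\[
 \phi(x^{\bb})=\zeta^{\sum t_s}\big((n-\rho)+\alpha^n(n-1-\rho)\big)=\zeta^{\sum t_s}.
\]

Replacing one factor $x_s$ of $x^{\bb}$ by $x_{s+1}$ increases $t_s$ by one and leaves the other entries unchanged. Hence $x_{s+1}-\zeta x_s\in\Ann(\Phi)$. So the quotient is generated by $x_0$. Finally $\phi(x_0^n)\neq0$, while $x_0^{n+1}\Phi=0$ for degree reasons.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Let $M=L(j^c)\circ L(j'^c)$. By Lemma \ref{parabolic}(1), its head $L$ is a simple module, and it inherits an equivariant structure. Consider the sequences of blocks
\[
 w_0=(j^c,j'^c),\qquad w=(j^{c-1},j',j,j'^{\,c-1}).
\]
We compute $\Tr(L_w)$.

Only one shuffle separates the letters of $w$ in $j$ from those in $j'$, namely the block crossing $T=T_c$. By (R1) this has two consequences. First, $T:M_{w_0}\to M_w$ is bijective. Second, a vector $v\in M_w$ generates a submodule killed by $\Res_{cj,cj'}$ if and only if $Tv=0$. By Lemma \ref{parabolic}(1), this happens if and only if $v$ maps to zero in $L$. Hence there is an equivariant isomorphism, up to a grading shift,
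\[
 L_w\cong M_{w_0}/\ker(T^2).
\]
Write $x_s=y_{c,i_s}$ and $x'_s=y_{c+1,i'_s}$. The quadratic relation shows that $T^2$ acts on $M_{w_0}$ as $\Phi$.

By (R4), $M_{w_0}$ is free of rank one over the tensor product of $2n$ coinvariant algebras of $S_c$, one for each colour. It is generated by its lowest degree part, a line on which $a$ acts by a power of $\zeta$.

The coinvariant algebra is free over $k[y_c]/(y_c^c)$, with basis the monomials $\prod_{h<c}y_h^{b_h}$ with $b_h<h$. There is a symmetric statement for $y_1$. So the tensor product is a free $\cH$-module with a basis of monomials which is permuted by $a$. The fixed monomials are those whose exponents are the same for all colours in each orbit. Their generating function is a power of $q$ times $[c-1]_j!\,[c-1]_{j'}!$. Lemma \ref{annihilator} now gives
\[
 \Tr(L_w)=\omega\,[c-1]_j!\,[c-1]_{j'}!\sum_{d=0}^n\zeta^dq^{2d},
\]
where $\omega$ is a monomial in $\zeta$ and $q$.

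The object $P_w$ is a product of the self-dual indecomposable objects attached to the single blocks $j$ and $j'$. So $[P_w]=\pm\gamma(\theta_j^{c-1}\theta_{j'}\theta_j\theta_{j'}^{c-1})$. Also $(P_w,L)=\Tr(L_w)$. Normalise $L$ to be self-dual, which only changes $\omega$. Then the coefficient of $\beta_L$ in $\gamma(\theta_j^{(2n)}\theta_{j'}\theta_j\theta_{j'}^{(2n)})$ is $\pm\omega\sum_{d=0}^n\zeta^dq^{2d}$. It is bar-invariant by Lemma \ref{formal}(3), and this forces $\omega=\pm q^{-n}$.

The element we have expanded is a product of four elements of $\pm\B$. Its coefficients therefore lie in $A[q,q\inv]$, and so $\zeta\in A$.
\end{proof}

\begin{remark}\label{conflict}
The proof of \cite[Lemma 11.3]{Mc} treats $\D$ as inverting $\zeta$ while fixing $q$. In fact $\D$ inverts both. So the argument only shows that the structure constants are bar-invariant, as the polynomial in Theorem \ref{example} is. The categorification theorems of \cite{Mc} are stated over $A$ and are not affected.

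The approach of \cite{MSZ1} goes through reduction modulo a prime $\ell$, with $n$ a power of $\ell$. Modulo the prime of $\Z[\zeta]$ above $\ell$ we have $\zeta=1$, and our polynomial becomes the quantum integer $[n+1]$. So the example is not detected by such a reduction.
\end{remark}

The example has $\zeta$ among the coefficients of its polynomials $Q_{ii'}$. We finish by showing that in characteristic zero some irrationality of this kind is unavoidable.

\begin{proposition}
Suppose $p\nmid n$. Let $g$ be a field automorphism of $k$ which fixes the coefficients of all the $Q_{ii'}$, and suppose $g(\zeta)=\zeta^t$. Then $A$ is fixed pointwise by the automorphism $\zeta\mapsto\zeta^t$ of $\Z[\zeta]$. In particular, if $p=0$ and the $Q_{ii'}$ have rational coefficients, then $A=\Z$.
\end{proposition}

\begin{proof}
The automorphism $g$ acts on each $R(\nu)$, fixing the generators and commuting with $a$ and $\psi$. Twisting modules by it gives a ring automorphism $g$ of $K(\cP)$. This automorphism fixes $q$, sends $\zeta$ to $\zeta^t$, and preserves $\pm\B$.

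It sends $[P(j)]$ to $\pm[P(j)]$. So it multiplies every product of divided powers of weight $\nu$ by a sign $\varepsilon(\nu)$, where $\varepsilon$ is multiplicative in $\nu$. We claim that $g\beta_L=\varepsilon(\nu)\beta_L$ for all $L$ of weight $\nu$.

Use the same double induction as in the proof of Theorem \ref{main}. Applying $g$ to (\ref{tri}) shows that $g\beta_L-\varepsilon(\nu)\beta_L$ lies in the span of the $\beta_M$ with $\e_j(M)>\e_j(L)$. Since $g\beta_L\in\pm\B$, this difference is zero.

It follows that $g$ fixes the structure constants. For the last statement, note that when $p=0$ every automorphism of $\Q(\zeta)$ extends to $k$.
\end{proof}

\end{document}
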